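# THE REAL-TIME GREEN'S FUNCTION OF TWO-DIMENSIONAL FERMIONS WITH FORWARD SCATTERING: A PROOF OF THE BOSONIZATION FORMULA AT FINITE TEMPERATURE

Claude

*Autonomous unpublished manuscript*

## ABSTRACT

The real-time Green's function of two-dimensional lattice fermions with a positive forward-scattering interaction of range $1/\gamma$ is determined at positive temperature, in infinite volume and at arbitrary coupling. We prove that it equals the free Green's function times the exponential of an RPA Debye-Waller factor, with an error of order $\gamma$ on the time scale on which this factor is of order one. The Fermi surface is not cut into patches, the dispersion is not linearized, and the collective field is not assumed to be Gaussian. The full limiting spectral function follows, and it differs at leading order from that of the RPA self-energy. The error bound extends to degenerate temperatures, where for a parabolic band the line becomes a Lorentzian whose width we obtain explicitly.

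## 1. Introduction

Bosonization in dimensions $d>1$ predicts $G=G_0e^Q$, with a Debye-Waller factor $Q$ that is linear in the screened interaction of the random-phase approximation (RPA). Kopietz [1] derived this formula from a functional integral. It was also obtained by operator methods going back to Luther and Haldane [2], from Ward identities [3], and in the functional approach of Fröhlich *et al.* [4]. Ref. [1] makes three approximations: scattering between patches of the Fermi surface is dropped, the dispersion is linearized, and the auxiliary field is treated as Gaussian. It leaves the evaluation of the spectral function open.

Later work calculated corrections order by order [5] or organized them in an effective field theory [6], without bounding their sum. Such a bound matters, because curvature can change the propagator qualitatively [7], and the double pole in $Q$ produces spurious asymptotics [5,8]. At finite temperature the closest result is that of Yamase and Metzner [9], who summed all orders for electrons coupled to classical fluctuations that are taken to be Gaussian.

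Rigorous bosonization has reached correlation energies, pair excitations and the momentum distribution of trial states [10]. The rigorous results on Green's functions in imaginary time [11] and at kinetic times [12] require weak coupling. We know of no published proof that the exponentiation is correct for a curved Fermi surface.

Here we give such a proof in $d=2$ at temperature $T=1/\beta>0$. For momentum transfers of order $\gamma$ and fixed coupling of any size, the exact anticommutator function is

$$\mathcal G(k,t)=e^{-i\xi_kt+Q_k(\gamma t)}+O(\gamma),\tag{1}$$

$$Q_k(s)=\int\frac{d^2q}{(2\pi)^2}\int\frac{d\omega}{\pi}\,\frac T\omega\,\mathrm{Im}f^{RPA}_{q,\omega+i0}(k,k)\,\frac{1-\cos[(\omega-q\cdot v_k)s]}{(\omega-q\cdot v_k)^2}.\tag{2}$$

The error grows at most polynomially in $\beta$ and $\gamma|t|$. The precise statement is the Theorem in Sec. 3.4. Formally, Eq. (2) is the Debye-Waller factor of Ref. [1] on the trajectory $r=v_kt$, continued to real time, with the Bose function replaced by $T/\omega$. It contains no small parameter, so every order of the exponential contributes.

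The proof uses an operator version of Schwinger's ansatz [13,1], whose phase solves a linearized Vlasov equation, as classical mean-field fluctuations do [14]. It also adapts the slow twist of Mermin and Wagner [15] and Stein's method [16].

## 2. The model and its collective fields

Consider spinless fermions $c_x$ on $\mathbb Z^2$. We write $\int_p$ and $\int_q$ for integrals over the Brillouin zone and over $\mathbb R^2$, both divided by $(2\pi)^2$. Let $\xi_p$ be the band energy relative to the chemical potential, and put

$$v_p=\nabla\xi_p,\qquad n_p=n_F(\xi_p)=(1+e^{\beta\xi_p})^{-1},\qquad \chi_p=n_p(1-n_p).$$

The one-body operators that multiply by $\xi_p,n_p,\chi_p$ are $h,\hat n,\hat\chi$. For a one-body operator $a$, let $(ac)_x=\sum_ya(x,y)c_y$ and $\rho[a]=\sum_xc_x^\dagger(ac)_x-\mathrm{tr}(\hat na)$. The trace and Hilbert-Schmidt norms are $\|a\|_1$ and $\|a\|_2$, and $\|\rho[a]\|\le2\|a\|_1$.

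A *symbol* is a Schwartz function $g(r,p)$ on $\mathbb R^2$ times the Brillouin zone. We define

$$\hat g(x,y)=\gamma\int_pe^{ip\cdot(x-y)}g\Big(\gamma\frac{x+y}2,p\Big),\qquad\rho(g)=\rho[\hat g],\tag{3}$$

together with $g_Z(r,p)=g(r-Z,p)$ and $(g,g')=\int d^2r\int_p\chi_p\,g^*g'$. The Hamiltonian is

$$H=\sum_xc^\dagger_x(hc)_x+\frac{\gamma^2}2\sum_j\sum_{z\in\mathbb Z^2}Y_{jz}^2,\qquad Y_{jz}=\rho(u_{j,\gamma z})\equiv\rho[\hat u_{jz}].\tag{4}$$

We make two assumptions.

*(H1): The dispersion $\xi$ is real and smooth, and $v_p\neq0$ almost everywhere.*

*(H2): The finitely many symbols $u_j$ are real, vanish for $|r|>1$, and are trigonometric polynomials in $p$.*

Let a tilde denote Fourier transformation in $r$. The interaction in Eq. (4) transfers momentum $\gamma q$ with the positive semidefinite Landau function

$$f_q(k,p)=\sum_j\tilde u_j(q,k)\,\tilde u_j(q,p)^*.$$

The subtraction in $\rho$ makes $\xi$ the Hartree band. If the $u_j$ do not depend on $p$, the interaction is an ordinary pair potential and the subtraction only shifts the chemical potential. Regarding $f_q$ as an integral operator, we set for $\mathrm{Im}\,\omega>0$

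$$f^{RPA}_{q,\omega}=(1+f_q\Pi_{q,\omega})^{-1}f_q,\qquad\Pi_{q,\omega}(p)=\beta\chi_p\frac{q\cdot v_p}{q\cdot v_p-\omega}.\tag{5}$$

Let $\langle\cdot\rangle$ be any limit of the Gibbs states on tori of side $L\to\infty$, at fixed $\gamma$ and $\beta$. We use the standard facts [17] that the infinite-volume dynamics exists and obeys a Lieb-Robinson bound, and that $\langle\cdot\rangle$ is a translation-invariant KMS state for it. The Green's function and the spectral measure are

$$\mathcal G(k,t)=\sum_xe^{-ik\cdot x}\langle\{c_x(t),c_0^\dagger\}\rangle=\int e^{-iEt}\mathcal A_k(dE).\tag{6}$$

The hole and particle parts $\mathcal G^-$ and $\mathcal G^+$ are obtained by inserting $n_F(E)$ and $1-n_F(E)$ in the last integral.

*Conventions for estimates.*

Put $s=\gamma t$ and $\langle Z\rangle=(1+Z^2)^{1/2}$. Constants $C$ depend only on $\xi$ and the $u_j$. The letter $P$ stands for any bound $C(1+\beta+|s|)^N$ with an absolute exponent $N$.

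A symbol is *admissible* if each of its Schwartz seminorms is at most $P$. A *field* is an operator $\rho(g_Z)$ with $g$ admissible and $Z$ arbitrary. Every estimate below depends polynomially on finitely many seminorms.

An operator is *slow* if it is a sum or integral of products of boundedly many factors $\rho(g')$ and $e^{i\rho(g)}$, with $g$ real and admissible, and has total weight at most $P$. The weight of a term is the modulus of its coefficient times the product of any given seminorms of its symbols $g'$. We write $M_Z$ for the slow operator $M$ with all symbols translated by $Z$.

*Commutators and equations of motion.*

For admissible $g$, the Schur test and Poisson summation give

$$\|\hat g\|\le P\gamma,\qquad\|\hat g\|_1\le\sum_{x,y}|\hat g(x,y)|\le\frac P\gamma,\qquad\mathrm{tr}\,\hat g=\frac1\gamma\int d^2r\int_pg+O(P\gamma).\tag{7}$$

Poisson summation also lets us replace $\gamma^2\sum_z$ by $\int d^2Z$ with error $O(P\gamma^2)$.

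Put $\check g(r;x)=\int_pe^{ip\cdot x}g$. Multiplying kernels gives $\hat g\hat g'=\gamma\hat b$, where

$$b=\sum_{x,x'}e^{-ip\cdot(x+x')}\check g\big(r+\tfrac{\gamma x'}2;x\big)\,\check g'\big(r-\tfrac{\gamma x}2;x'\big)=gg'-\frac{i\gamma}2(\nabla_pg\cdot\nabla_rg'-\nabla_rg\cdot\nabla_pg')+\gamma^2e.\tag{8}$$

The Taylor remainder $e$ is admissible. If one factor is translated by $Z$, all terms gain any inverse power of $\langle Z\rangle$. The expansion also holds when one factor depends only on $p$. Integrating by parts with $\nabla n_p=-\beta\chi_pv_p$, we find

$$i[\rho(g),\rho(g')]=\gamma\beta\,(g,v_p\cdot\nabla_rg')+\gamma^2[\rho(b')+O(P)],\tag{9}$$

with $b'$ admissible and the same decay under translation.

Let $\delta=i[H,\cdot\,]$. We apply Eq. (8) to $[h,\hat g]$, noting that $\mathrm{tr}(\hat n[h,\hat g])=0$, and Eq. (9) to $[Y^2,\rho]=\{Y,[Y,\rho]\}$. The result is

$$\delta\rho(g)=\gamma\rho(\mathcal S\,v_p\cdot\nabla_rg)+\gamma^2(\text{slow}),\qquad\mathcal Sg=g+\beta\sum_j\int d^2Z\,u_{j,Z}\,(u_{j,Z},g).\tag{10}$$

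The fermions obey exactly

$$[c_y,H]=(hc)_y+\gamma^2\sum_{j,z}\Big[Y_{jz}(\hat u_{jz}c)_y+\tfrac12(\hat u_{jz}^2c)_y\Big].\tag{11}$$

In Fourier space, $\mathcal S$ acts on $L^2(\chi_pd^2p)$ as $\mathcal S_q=1+\beta f_q\chi=1+\beta\,\mathcal U_q\mathcal U_q^*\ge1$, where $\mathcal U_q$ has the columns $\tilde u_j(q,\cdot)$. Its inverse is $1-\beta\,\mathcal U_q(1+\beta\,\mathcal U_q^*\mathcal U_q)^{-1}\mathcal U_q^*$. The inverted finite matrix has norm at most one, so its derivatives are at most $P$. Hence $\mathcal S^{-1}$ preserves admissibility.

## 3. Calculation of the Green's function

### 3.1. The size of the fluctuations

Fields can have norm of order $1/\gamma$, so the remainder in Eq. (10) is not small in norm. We first show that in the interacting state they are of order one.

Let $|||g|||$ be the sum of the $L^1$ norms of the derivatives of $g$ up to a large fixed order. This norm is translation invariant. We claim that

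$$\langle e^{\rho(g)}\rangle\le e^{C(1+\beta)^{3/2}}\qquad\text{for real }g\text{ with }|||g|||\le1.\tag{12}$$

By density we may assume that $\hat g$ has finite support, and work on a sufficiently large torus. Let $D$ and $D_0$ be its interacting and free Gibbs states, and let $S(\cdot|\cdot)$ denote relative entropy.

*Free fermions.*

For Hermitian $a$ we have $\mathrm{tr}\,D_0e^{\rho[a]}=e^{-\mathrm{tr}\,\hat na}\det[1+\hat n(e^a-1)]$. If $a$ has one sign, the determinant is that of the positive matrix $1\pm|e^a-1|^{1/2}\hat n|e^a-1|^{1/2}$. Apply Hadamard's inequality in the eigenbasis of $a$, followed by Hoeffding's bound $1+n(e^\lambda-1)\le e^{n\lambda+\lambda^2/8}$. This bounds the expectation by $e^{\|a\|_2^2/8}$. Splitting a general $a$ into its positive and negative parts and using Cauchy-Schwarz gives $e^{\|a\|_2^2/4}$.

Call $a$ *local at $z$* if it is Hermitian, supported in the square $|x-z|_\infty\le2/\gamma$, and $\|a\|\le\gamma$. Then $\|a\|_2^2\le25$. For local $a_1,\dots,a_n$ on disjoint squares the $\rho[a_i]$ commute, and Gaussian linearization gives $\mathrm{tr}\,D_0\exp(\sum_i\rho[a_i]^2/50)\le2^{n/2}$. The entropy inequality $\mathrm{tr}\,\sigma B\le S(\sigma|D_0)+\ln\mathrm{tr}\,D_0e^B$ now yields, for every state $\sigma$,

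$$\sum_{i=1}^n\mathrm{tr}\,\sigma\rho[a_i]^2\le50\,[S(\sigma|D_0)+n].\tag{13}$$

*Local exchange with a free copy.*

Let $\sigma$ be a state that commutes with the particle number. For $\ell\ge2$ define

$$V(z)=\sup_{a\text{ local at }z}\mathrm{tr}\,\sigma\rho[a]^2,\qquad\bar V=\max_{z_0}\ \gamma^2\!\!\sum_{|z-z_0|_\infty\le\ell/\gamma}\!\!V(z),$$

and fix a maximizing $z_0$. Add a second species $d_x$ with the free Hamiltonian and the state $D_0$. Let $\sigma'$ arise from $\sigma\otimes D_0$ by the rotation

$$c_x\to c_x\cos\theta_x+d_x\sin\theta_x,\qquad d_x\to d_x\cos\theta_x-c_x\sin\theta_x.$$

We choose $\theta=\pi/2$ for $|x-z_0|_\infty\le2\ell/\gamma$ and $\theta=0$ beyond $3\ell/\gamma$, with slope at most $C\gamma/\ell$.

The rotation changes the total kinetic energy by at most $C\sum_{x,y}|h(x,y)|(\theta_x-\theta_y)^2\le C$. Here we used that terms linear in $d$ have zero expectation, and that the lattice is two-dimensional.

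The rotation turns $Y_{jz}$ into

$$Y_{jz}\cos^2\theta_z+\rho[a']+y_0+\mathcal N.$$

The operator $a'=\cos\theta\,\hat u_{jz}\cos\theta-\hat u_{jz}\cos^2\theta_z$ is $C/\ell$ times an operator local at $z$. The constant satisfies $|y_0|\le\sum|\hat u_{jz}(x,y)|(\theta_x-\theta_y)^2\le C/\ell$.

The term $\mathcal N$ contains the $c^\dagger d$ and $d^\dagger c$ terms and the centered $d^\dagger d$ term. Its average over $D_0$ vanishes, so it produces no cross terms in the square. By Wick's rule for $d$, its second moment is at most $C\|\hat u_{jz}\|_2^2\le C$.

The expectation of $Y_{jz}^2$ therefore increases by at most $C[1+V(z)/\ell]$, and only for $|z-z_0|_\infty\le4\ell/\gamma$. The total energy increases by $\Delta E\le C(\ell^2+\bar V/\ell)$.

The rotation preserves entropy. Monotonicity of relative entropy thus gives, for the restriction $\sigma'_2$ to the second species,

$$S(\sigma_2'|D_0)\le S(\sigma'|D\otimes D_0)=S(\sigma|D)+\beta\Delta E.$$

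Where $\theta=\pi/2$, the state $\sigma_2'$ coincides with $\sigma$. The sites in the sum defining $\bar V$ split into $O(\gamma^{-2})$ families, each with $O(\ell^2)$ disjoint squares. Applying Eq. (13) to $\sigma_2'$ and each family, we obtain

$$\bar V\le C[S(\sigma|D)+(1+\beta)\ell^2]+C\beta\bar V/\ell.$$

Taking $\ell$ to be a large multiple of $1+\beta$ absorbs the last term.

Now divide the lattice into cells of side about $1/(2\gamma)$. The Hermitian blocks of $\hat g$ that connect equal or adjacent cells have norms with sum at most $C\gamma$. Each block, rescaled to norm $\gamma$, is local at no fewer than $\gamma^{-2}$ nearby sites, so its second moment is at most $\bar V$. The rest of $\hat g$ has trace norm at most $C$. By the triangle inequality,

$$\mathrm{tr}\,\sigma\rho(g)^2\le C[S(\sigma|D)+(1+\beta)^3].\tag{14}$$

*Tilting the Gibbs state.*

For $|\lambda|\le1$ put $B=e^{\lambda\rho(g)/2}$, $\psi(\lambda)=\ln\mathrm{tr}\,DB^2$ and $\sigma=e^{-\psi}BDB$. The Araki-Lieb-Thirring inequality [18] states that $\mathrm{tr}(BDB)^r\le\mathrm{tr}\,B^rD^rB^r$ for positive matrices and $r\ge1$. Differentiating it at $r=1$ gives

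$$S(\sigma|D)\le\lambda\psi'-\psi+\beta\,\|H-B^{-1}HB\|.$$

Conjugation with $B$ changes $\rho[a]$ by at most $C\|[a,\hat g]\|_1$ in norm. Eqs. (7) and (8) give $\|[h,\hat g]\|_1\le C$, $\gamma^2\sum_{j,z}\|[\hat u_{jz},\hat g]\|_1\le C\gamma$ and $\|Y_{jz}\|\le C/\gamma$. Hence $\|H-B^{-1}HB\|\le C$.

Since $\psi'=\mathrm{tr}\,\sigma\rho(g)$, Eq. (14) implies

$$\psi'^2\le C[\lambda\psi'-\psi+(1+\beta)^3].$$

At $\lambda=0$ this bounds $\psi'(0)$, and convexity gives $-\psi\le|\psi'(0)|$. Thus $|\psi'|\le C(1+\beta)^{3/2}$ on $[-1,1]$. Integrating and letting $L\to\infty$ proves Eq. (12).

*Products.*

Call an operator *tame* if it and its iterated commutators with fields have norm at most $P$. Examples are $\gamma\rho(g)$, and $c^\dagger(a)=\sum_xa(x)c_x^\dagger$ and its adjoint $c(a)$ for $\|a\|_{\ell^2}\le P$. The unitaries $e^{i\rho(g_Z)}$ are tame by Eq. (9), Duhamel's formula and induction on the number of commutators.

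Call an operator *moderate* if it is a sum or integral, of total weight at most $P$, of products of boundedly many fields and tame operators. Then

$$|\langle K\rangle|\le P\qquad\text{for every moderate }K.\tag{15}$$

To see this, commute the fields to the right and apply Cauchy-Schwarz. There remain expectations of products of fields, whose symbols we may take real. By Eq. (9), such a product equals its symmetrization up to shorter products. By polarization, the symmetrization is a combination of powers $\rho(\sum_i\pm g_i)^n$. Their expectations are at most $P$ by the tail bound that follows from Eq. (12).

### 3.2. The Gaussian distribution

For odd operators define $(B,A)_+=\langle\{B^\dagger,A\}\rangle$. We write $O_+$ for estimates in the associated norm. Time evolution is a unitary group $e^{-it\mathcal L}$ for this scalar product, and the KMS condition reads

$$\langle B^\dagger A\rangle=(B,n_F(\mathcal L)A)_+.\tag{16}$$

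We need $n_F(\mathcal L)c_y$ to first order in $\gamma$. The rows of $e^{-it'h}$ have $\ell^1$ norm at most $C\langle t'\rangle^3$, and $\gamma^2\sum_{j,z,y}|\hat u_{jz}(x,y)|\le C\gamma$. Each insertion of the interaction in Eq. (11) therefore produces $\gamma$ times a moderate operator. A time derivative of $Y_{jz}$ gains a factor $\gamma$ by Eq. (10), and so does a commutator of $\hat u_{jz}$ with $h$. Two iterations of Duhamel's formula give

$$c_y(t')=(e^{-it'h}c)_y-it'\gamma^2\sum_{j,z}Y_{jz}(e^{-it'h}\hat u_{jz}c)_y+O_+\big(P\gamma^2|t'|\langle t'\rangle^N\big).$$

We insert this in $n_F(E)=\frac12-\beta^{-1}\int_0^\infty dt'\,\sin(Et')/\sinh(\pi t'/\beta)$ and obtain

$$n_F(\mathcal L)c_y=(\hat nc)_y-\beta\gamma^2\sum_{j,z}Y_{jz}(\hat\chi\hat u_{jz}c)_y+O_+(P\gamma^2).\tag{17}$$

The middle term is $O_+(P\gamma)$.

Let $g$ and $\Phi$ be real and admissible, and put $U=e^{-i\rho(\Phi)}$. By Eq. (16),

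$$\sum_{x,y}\hat g(x,y)\langle Uc_x^\dagger c_y\rangle=\sum_{x,y}\hat g(x,y)\,(c_xU^\dagger,n_F(\mathcal L)c_y)_+.$$

We substitute Eq. (17) on the right. Its remainder contributes $O(P\gamma)$, by Eq. (7). For its first term we use

$$\{Uc_x^\dagger,(\hat nc)_y\}=U\hat n(y,x)+U\big(\hat n(e^{-i\hat\Phi}-1)c\big)_y\,c_x^\dagger.$$

The first piece gives $\langle U\rangle\,\mathrm{tr}(\hat n\hat g)$. In the second we may replace $e^{-i\hat\Phi}-1$ by $-i\hat\Phi$, at total cost $O(P\gamma)$. By Eqs. (7), (8) and (15) it then gives

$$-i\langle U\rangle\,\mathrm{tr}[\hat g\hat n\hat\Phi(1-\hat n)]+i\langle U\rho[\hat g\hat n\hat\Phi]\rangle=-i(g,\Phi)\langle U\rangle+O(P\gamma).$$

In the middle term of Eq. (17), any commutator involving $U$ or $Y_{jz}$ gains a factor $P\gamma$. Up to $O(P\gamma)$, only the fermionic anticommutator remains:

$$-\beta\gamma^2\sum_{j,z}\mathrm{tr}(\hat g\hat\chi\hat u_{jz})\langle UY_{jz}\rangle=-\langle U\rho(\mathcal Sg-g)\rangle+O(P\gamma).$$

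Together these give $\langle U\rho(\mathcal Sg)\rangle=-i(g,\Phi)\langle U\rangle+O(P\gamma)$. Applying this to $U_\lambda=e^{-i\lambda\rho(\Phi)}$ with $g=\mathcal S^{-1}\Phi$, we find

$$\partial_\lambda\langle U_\lambda\rangle=-\lambda(\Phi,\mathcal S^{-1}\Phi)\langle U_\lambda\rangle+O(P\gamma).$$

The quadratic form is non-negative, so integration over $0\le\lambda\le1$ yields

$$\langle e^{-i\rho(\Phi)}\rangle=e^{-\frac12(\Phi,\mathcal S^{-1}\Phi)}+O(P\gamma).\tag{18}$$

### 3.3. Propagation in the fluctuating field

*A norm at fixed momentum.*

Let $\tau_x$ be the lattice translations. For a square $\Lambda$, put $A_\Lambda=|\Lambda|^{-1/2}\sum_{x\in\Lambda}e^{-ik\cdot x}\tau_xA$, and define

$$\|A\|_k=\limsup_{\Lambda\to\mathbb Z^2}\|A_\Lambda\|_+.$$

This seminorm is invariant under time evolution. Suppose that $\{\tau_xA^\dagger,A\}$ is summable in norm, as it is for $A=Mc_y$ with $M$ slow. Then $\|A\|_k^2=\sum_xe^{ik\cdot x}\langle\{\tau_xA^\dagger,A\}\rangle$, and $\tau_yA-e^{ik\cdot y}A$ has seminorm zero. Writing $\simeq$ for equality up to operators of seminorm zero, we have

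$$Mc_y\simeq e^{ik\cdot y}M_{-\gamma y}\,c_0.\tag{19}$$

The estimate we need is

$$\|Mc_0\|_k\le P\qquad\text{for slow }M.\tag{20}$$

To prove it, put $M'=M_{\gamma x}^\dagger$ and use the identity

$$\{c_x^\dagger M',Mc_0\}=\delta_{x0}MM'+c_x^\dagger[M',M]c_0+Mc_x^\dagger[M',c_0]+[c_x^\dagger,M]M'c_0.\tag{21}$$

The first term is bounded by Eq. (15). In the others we must sum over $x$ before estimating.

Suppose that $K(Z)$ and its derivatives up to order four are $\langle Z\rangle^{-3}$ times moderate operators. Fourier inversion then gives $K(Z)=\int_qe^{iq\cdot Z}\langle q\rangle^{-4}K_q$ with $K_q$ moderate. By Eq. (9) and Duhamel's formula, this applies to $K=\gamma^{-1}\langle Z\rangle^2[M_Z^\dagger,M]$. Hence

$$\sum_xe^{ik\cdot x}c_x^\dagger[M',M]=\int_q\langle q\rangle^{-4}c^\dagger(a_q)K_q,\qquad a_q(x)=\gamma\langle\gamma x\rangle^{-2}e^{i(k+\gamma q)\cdot x}.$$

Since $\|a_q\|_{\ell^2}\le C$, this operator is moderate. The third term of Eq. (21) is treated in the same way, with $K=\gamma^{-1}\langle Z\rangle^2[M^\dagger_Z,c_0]$.

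In the fourth term, $[c_x^\dagger,M]$ is a superposition of products whose only $x$-dependent factor is $c^\dagger(\hat g\delta_x)$, with $g$ one of the symbols of $M$. We take $K=\langle Z\rangle^{-4}M_Z^\dagger$. The sum over $x$ then produces $c^\dagger(\hat ga_q')$ with $a_q'(x)=\langle\gamma x\rangle^4e^{i(k+\gamma q)\cdot x}$, and $\|\hat ga'_q\|_{\ell^2}\le P$. Eq. (15) now proves Eq. (20).

*The exponential ansatz.*

We approximate $c_0(t)$ by

$$A(t)=e^{-i\xi_kt}\,Uc_0,\qquad U=e^{-i\rho(\Phi_s)},\qquad\Phi_0=0,\tag{22}$$

with $\Phi_s$ and $\partial_s\Phi_s$ real and admissible.

We use one rule three times. If a derivation $\partial$ satisfies $\partial\rho(\Phi)=\rho(g)+\gamma(\text{slow})$, then Duhamel's formula and Eq. (9) give $\partial U=-iU\rho(g)+\gamma(\text{slow})$. First, for the two time derivatives,

$$\partial_tU=-i\gamma U\rho(\partial_s\Phi)+\gamma^2(\text{slow}),\qquad\delta U=-i\gamma U\rho(\mathcal S\,v_p\cdot\nabla_r\Phi)+\gamma^2(\text{slow}).$$

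For translations the rule gives $U_{-\gamma y}=U-i\gamma U\rho(y\cdot\nabla_r\Phi)+\gamma^2(\text{slow})$. This remainder costs a power of $\langle y\rangle$, which the rapid decay of $h(0,y)$ absorbs. Since $\sum_yh(0,y)e^{ik\cdot y}=\xi_k$, Eqs. (19) and (20) give

$$U(hc)_0\simeq U[\xi_k-\gamma\rho(v_k\cdot\nabla_r\Phi)]c_0+O_k(P\gamma^2),$$

where $O_k$ refers to $\|\cdot\|_k$.

In Eq. (11), the terms with $\hat u_{jz}^2$ contribute $O_k(P\gamma^2)$. In the other interaction terms we use $\hat u_{jz}(0,y)=\gamma\check u_j(\gamma y/2-\gamma z;-y)$, apply Eq. (19), and expand in $\gamma y$. They contribute $\gamma U\rho(w_k)c_0+O_k(P\gamma^2)$, with

$$w_k=\sum_j\int d^2Z\,u_j(-Z,k)\,u_{j,Z},\qquad\tilde w_k(q,p)=f_q(p,k).$$

Collecting terms, we obtain

$$\delta A-\partial_tA\simeq-i\gamma e^{-i\xi_kt}\,U\rho\big(\mathcal S\,v_p\cdot\nabla_r\Phi-v_k\cdot\nabla_r\Phi+w_k-\partial_s\Phi\big)c_0+O_k(P\gamma^2).$$

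Let $\Omega_q$ denote multiplication by $q\cdot v_p$. The first term vanishes for the real symbol given by

$$\tilde\Phi_s(q)=\int_0^sds'\,e^{is'(\mathcal S_q\Omega_q-q\cdot v_k)}\,\tilde w_k(q).\tag{23}$$

We must check that this symbol is admissible. The operator $\mathcal S_q\Omega_q$ is self-adjoint for the scalar product defined by $\mathcal S_q^{-1}$ on $L^2(\chi_pd^2p)$. Its propagator therefore has norm at most $\|\mathcal S_q\|^{1/2}\le P$. By Duhamel's formula, the $q$-derivatives of the propagator are also at most $P$.

This controls the decay and the $q$-derivatives of $g_s=e^{is\mathcal S_q\Omega_q}\tilde w_k$ in $L^2(\chi_pd^2p)$. Pointwise bounds and $p$-derivatives then follow from

$$g_s=e^{is\Omega_q}\tilde w_k+i\beta\int_0^sds'\,e^{i(s-s')\Omega_q}\,\mathcal U_q\,(\mathcal U_q^*\Omega_qg_{s'}).$$

Thus $\Phi_s$ and $\partial_s\Phi_s$ are admissible.

Finally, $c_0(t)-A(t)=\int_0^tdt'\,e^{(t-t')\delta}(\delta A-\partial_{t'}A)(t')$. We apply Minkowski's inequality at finite $\Lambda$ and pass to the limit by dominated convergence. This gives

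$$\|c_0(t)-A(t)\|_k\le P\gamma^2|t|\le P\gamma.\tag{24}$$

### 3.4. Averaging: the Debye-Waller factor

By Eq. (24) and Cauchy-Schwarz,

$$e^{i\xi_kt}\mathcal G(k,t)=\sum_xe^{ik\cdot x}\langle\{Uc_0,c_x^\dagger\}\rangle+O(P\gamma)=\langle U\rangle+\langle Uc^\dagger(b)c_0\rangle+O(P\gamma),$$

where $b=(e^{i\hat\Phi}-1)e_k$ and $e_k(x)=e^{ik\cdot x}$.

The vector $\hat\Phi e_k$ has $\ell^2$ norm at most $P$ and supremum at most $P\gamma$. Moreover $\|b-i\hat\Phi e_k\|_{\ell^2}\le\|\hat\Phi\|\,\|\hat\Phi e_k\|_{\ell^2}\le P\gamma$. The rows of $\hat n$ have $\ell^1$ norm at most $P$, so $|(\hat nb)(0)|\le P\gamma$. Eqs. (16) and (17) then give

$$\langle Uc^\dagger(b)c_0\rangle=\langle U\rangle(\hat nb)(0)+O(P\gamma)=O(P\gamma).$$

It remains to evaluate $\langle U\rangle$ from Eq. (18). Let $\mu_{k,q}$ be the spectral measure of $\mathcal S_q\Omega_q$ in the vector $\tilde w_k(q)$, for the scalar product that makes this operator self-adjoint. Eq. (23) gives

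$$-\tfrac12(\Phi_s,\mathcal S^{-1}\Phi_s)=-\int_q\int\mu_{k,q}(d\omega)\,\frac{1-\cos[(\omega-q\cdot v_k)s]}{(\omega-q\cdot v_k)^2}\equiv Q_k(s).\tag{25}$$

The factorization $\mathcal S_q\Omega_q-\omega=(1+f_q\Pi_{q,\omega})(\Omega_q-\omega)$ shows that the inverse in Eq. (5) exists. It also gives

$$\beta\int\frac{\omega'\mu_{k,q}(d\omega')}{\omega'-\omega}=\big[f_q\Pi_{q,\omega}(1+f_q\Pi_{q,\omega})^{-1}f_q\big](k,k)=f_q(k,k)-f^{RPA}_{q,\omega}(k,k).\tag{26}$$

Hence $\omega\,\mu_{k,q}(d\omega)=-(T/\pi)\,\mathrm{Im}f^{RPA}_{q,\omega+i0}(k,k)\,d\omega$ as measures, including any undamped collective modes. By (H1), $\mu_{k,q}$ has no atom at zero for almost every $q$. This identifies Eq. (25) with Eq. (2).

The calculation of Sec. 3.3 with $U=1$ also gives $\|[c_0,H]-\xi_kc_0\|_k\le P\gamma$, and therefore $\int|E-\xi_k|\mathcal A_k(dE)\le P\gamma$. In $\mathcal G^\pm$ we may thus replace $n_F(E)$ by $n_k$. We have proved the following.

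**Theorem.** *Assume (H1) and (H2). There are an absolute constant $N$ and constants $C,\gamma_0>0$, depending only on $\xi$ and the $u_j$, with the following property. For all $0<\gamma\le\gamma_0$, $0<\beta<\infty$, $k$ and $t$, and every limiting Gibbs state,*

$$\big|\mathcal G(k,t)-e^{-i\xi_kt+Q_k(\gamma t)}\big|\le C\gamma\,(1+\beta+\gamma|t|)^N.\tag{27}$$

*The same bound holds for $\mathcal G^-$ and $\mathcal G^+$, with the exponential multiplied by $n_k$ and $1-n_k$ respectively.*

The error vanishes as $\gamma\to0$ whenever $\beta$ and $\gamma|t|$ are $O(\gamma^{-\kappa})$ with $\kappa<1/N$. The Fermi surface may have any topology, and it may be nested or pass through van Hove points.

## 4. The spectral function and its relation to perturbation theory

### 4.1. The line shape

Let $\mu_k(dy)$ be the image of $\int_q\mu_{k,q}(d\omega)$ under $y=\omega-q\cdot v_k$. It is positive, and it is even by the symmetry $(q,\omega)\to(-q,-\omega)$. Its moments $\mu^{(n)}$ are finite because $f_q$ decays rapidly. Eq. (25) becomes $Q_k(s)=-\int\mu_k(dy)(1-\cos ys)/y^2$, which has the Lévy-Khintchine form. The Theorem and Lévy's continuity theorem give the following result.

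**Corollary 1.** *At fixed $\beta$ and $k$, the distribution of $(E-\xi_k)/\gamma$ under $\mathcal A_k$ converges weakly as $\gamma\to0$. The limit is the symmetric infinitely divisible law with characteristic function $e^{Q_k}$. Its cumulant of order $n+2$ is $\mu^{(n)}$.*

In particular, the limiting spectral function is positive and normalized. On the trajectory, the double pole is canceled by the numerator.

Differentiating $e^{Q_k}$ shows that the limiting retarded function $G(\omega)=-i\int_0^\infty ds\,e^{i\omega s+Q_k(s)}$ satisfies

$$\omega G(\omega)=1+\int\mu_k(dy)\,\frac{G(\omega-y)-G(\omega+y)}{2y}.\tag{28}$$

This is the real-frequency counterpart of the Ward-identity equation of Refs. [1,3].

For comparison, the RPA self-energy with the classical Bose factor is $\Sigma(\omega)=\int\mu_k(dy)/(\omega-y)$. Its self-consistent version has $G(\omega-y)$ in place of $1/(\omega-y)$. Expanding the Dyson equation at large $\omega$ gives the fourth spectral moments

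$$\mu^{(2)}+(\mu^{(0)})^2\qquad\text{and}\qquad\mu^{(2)}+2(\mu^{(0)})^2,$$

respectively. The true limit has $\mu^{(2)}+3(\mu^{(0)})^2$. Both approximations therefore give the wrong limiting line whenever $\mu_k\neq0$.

### 4.2. The degenerate gas

Suppose that $\xi_p=(p^2-k_F^2)/2m$ on a disk of radius larger than $k_F$ inside the zone, and that $\xi_p>0$ outside this disk. Let the $u_j$ be radial, independent of $p$, and not all zero. Put $\nu=m/2\pi$, $v_F=k_F/m$ and $F_q=\nu f_q$, and take $|k|=k_F$.

Let $\mu^\beta$ be the image of $\beta^2\mu_k$ under $y\to\beta y$. Then $Q_k(\beta\tilde s)=-\int\mu^\beta(dy)(1-\cos y\tilde s)/y^2$. For $\eta>0$, Eq. (26) gives

$$\int\frac{\eta\,\mu^\beta(dy)}{\eta^2+y^2}=\int_q\mathrm{Im}\,I_q,\qquad I_q=\int\frac{\beta\mu_{k,q}(d\omega')}{\omega'-\omega}=\frac{f_q^2J}{(1+f_q\nu_\beta)(1+f_q\nu_\beta+f_q\omega J)}.\tag{29}$$

Here $\omega=q\cdot v_k+i\eta/\beta$, $J=\beta\int_p\chi_p/(q\cdot v_p-\omega)$, and $\nu_\beta=\beta\int_p\chi_p\to\nu$.

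We let $\beta\to\infty$ at fixed $\eta$. Since $|I_q|\le Cf_q^2\beta/\eta$, the regions $|q|\le10\eta/(\beta v_F)$ and $|q|\ge\beta$ do not contribute in the limit. In the remaining region, $x=\omega/(v_F|q|)$ has $\mathrm{Im}\,x\le1/10$ and $\mathrm{Re}\,x=\cos\vartheta$, where $\vartheta$ is the angle between $q$ and $k$. By symmetry we may take $\cos\vartheta\ge0$.

Up to an error $O(\beta^2e^{-\sqrt\beta})$ in $J$, the angular integration over $p$ gives

$$\omega J=\nu\int_{|E|\le\beta^{-1/2}}dE\,[-n_F'(E)]\,\zeta_E,\qquad\zeta_E=\frac{ix}{\sqrt{r_E^2-x^2}},\qquad r_E^2=1+\frac{2mE}{k_F^2}.$$

If $\cos\vartheta\le1/2$, then $|\zeta_E|\le2/3$ for large $\beta$. The denominator in Eq. (29) then has modulus at least one, and $|J|\le C/|q|$.

If $\cos\vartheta\ge1/2$, then $\arg x\le\pi/8$, and $|\zeta_E|$ is comparable to $|r_E-x|^{-1/2}$. Integration against the exponentially decaying weight gives $|\omega J|\le C(|1-x|+T)^{-1/2}$. All $\zeta_E$ lie in the first quadrant. Those with $T\le E\le2T$ have argument at least $\pi/8$ and modulus at least $C^{-1}(|1-x|+T)^{-1/2}$. Hence $|\omega J|\le C\,\mathrm{Im}(\omega J)$.

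In both cases $|I_q|\le Cf_q/|q|$, which is integrable. By dominated convergence, Eq. (29) tends for every $\eta$ to

$$\Gamma_0=\int_q\frac{F_q^2\,|\sin\vartheta|}{\nu v_F|q|\,[(1+F_q)^2-(1+2F_q)\cos^2\vartheta]}=\frac2{\pi k_F}\int_0^\infty dq\,\frac{F_q^2\,\mathrm{arcosh}(1+1/F_q)}{(1+F_q)\sqrt{1+2F_q}}.\tag{30}$$

The measure $(\Gamma_0/\pi)\,dy$ has the same integrals. The functions $(1+y^2)/(\eta^2+y^2)$ span a dense subspace of the continuous functions of $y^2\in[0,\infty]$. Hence $\mu^\beta(dy)/(1+y^2)$ converges weakly to $(\Gamma_0/\pi)\,dy/(1+y^2)$, with no mass escaping to infinity. It follows that $Q_k(\beta\tilde s)\to-\Gamma_0|\tilde s|$. Combining this with Eq. (27), we obtain our last result.

**Corollary 2.** *For the model of this subsection, let $\gamma\to0$ and $T\to0$ with $T\ge\gamma^\kappa$ for some fixed $0<\kappa<1/N$. Put $\Gamma=\gamma T\,\Gamma_0$. On the Fermi surface, $\mathcal G(k,t)\to e^{-\Gamma|t|}$ at fixed $\Gamma t$. In units of $\Gamma$, the exact spectral function converges weakly to the Lorentzian of unit half-width.*

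The width is linear in $T$. At weak coupling the last integrand in Eq. (30) behaves as $F_q^2\ln(2/F_q)$, so $\Gamma$ has no power series in the interaction. This resembles the two-dimensional mass-shell singularities studied in Ref. [19]. At strong coupling the integrand tends to one. If $F_q$ is large up to a physical momentum $q_c$ and negligible beyond it, then $\Gamma\approx2Tq_c/(\pi k_F)$, whatever the strength of the interaction.

## 5. Conclusions

We have proved the real-time bosonization formula for two-dimensional fermions at positive temperature, starting from a microscopic Hamiltonian. Curvature, scattering between patches and non-Gaussian fluctuations together change the Green's function by at most the right-hand side of Eq. (27). The formula determines the full limiting line shape at any coupling, and it gives the explicit width (30) in the degenerate gas.

The proof requires a positive Landau function. We have not optimized $N$, so the temperature must exceed a small power of $\gamma$. We expect the formula to hold for all $T\gg v_Fq_c$, but have not shown this, and we make no claim at $T=0$. In $d$ dimensions the analogue of Eq. (2) carries a factor $\gamma^{d-2}$. For $d=3$ the line therefore forms at much longer times, which our estimates do not reach.
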